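\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Theo}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[Lemma]{Example}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hall}{\mathrm{Hall}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}

\title{On the number of classes of conjugate Hall subgroups\\ in arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

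\begin{abstract}
We show that every nonnegative integer is the number of classes of conjugate $\{2,3\}$-Hall subgroups of some finite group. On the other hand, for every set $\pi$ of primes, if a finite group has more than one class of $\pi$-Hall subgroups, then the number of classes has a prime divisor in $\pi\cap\{2,3\}$, unless the group has a composition factor from a finite list. We also prove that, in every finite group with a $\pi$-Hall subgroup, the number of classes satisfying the Frattini argument for all normal subgroups is a $\pi$-number.
\end{abstract}

\section{Introduction}

All groups in this paper are finite, $\pi$ is a set of primes, and $\pi'$ is the complementary set. A positive integer is a \emph{$\pi$-number} if all its prime divisors lie in $\pi$, and $n_\pi$ is the largest $\pi$-number dividing $n$. A \emph{$\pi$-Hall subgroup} is a subgroup whose order is a $\pi$-number and whose index is a $\pi'$-number. We write $\Hall_\pi(G)$ for the set of such subgroups of $G$, and $k_\pi(G)$ for the number of their conjugacy classes. As in \cite{Hall}, $G\in E_\pi$ means that $k_\pi(G)\ge1$. For $A\unlhd G$, let $k_\pi^G(A)$ be the number of $A$-classes of subgroups $H\cap A$ with $H\in\Hall_\pi(G)$.

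Revin and Vdovin \cite[Theorem~1.1]{RV} proved that an almost simple $E_\pi$-group $G$ with socle $S$ satisfies
\begin{equation}\label{RV}
k_\pi^G(S)\in
\begin{cases}
\{1\} & \text{if } 2\notin\pi,\\
\{1,2\} & \text{if } 3\notin\pi,\\
\{1,2,3,4,9\} & \text{if } 2,3\in\pi.
\end{cases}
\end{equation}
Thus $k_\pi^G(S)$ is a $\pi$-number. In applications one typically uses only the consequence that it cannot be a $\pi'$-number greater than~$1$. They also observed \cite[Example~1.2]{RV} that for general groups $k_\pi(G)$ is unbounded and need not be a $\pi$-number: it equals $20$ for $\pi=\{2,3\}$ and $G=\SL_3(2)\wr C_7$.

We study what remains of \eqref{RV} when $G$ is arbitrary. The $\pi$-number property survives in full if one counts the appropriate classes. Call $H\in\Hall_\pi(G)$ \emph{stable} if $G=AN_G(H\cap A)$ for every $A\unlhd G$, and let $s_\pi(G)$ be the number of classes of stable $\pi$-Hall subgroups.

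\begin{Theo}\label{Stable}
Let $G\in E_\pi$. In each nonabelian factor of a chief series of $G$ choose a simple direct factor $S_i$, and let $G_i$ be the almost simple group induced on $S_i$ by its normalizer in $G$. Then
$$s_\pi(G)=\prod_i k_\pi^{G_i}(S_i)\ge1.$$
In particular, $s_\pi(G)$ is a $(\pi\cap\{2,3\})$-number. If $G$ is almost simple with socle $S$, then $s_\pi(G)=k_\pi(G)=k_\pi^G(S)$.
\end{Theo}

The next two theorems concern the number of all classes, and most of the paper is devoted to them. The first says that the consequence of \eqref{RV} mentioned above holds for arbitrary groups, once finitely many composition factors are excluded.

\begin{Theo}\label{Div}
There is an absolute constant $c$ with the following property. Let $\pi$ be any set of primes and let $G$ be any group with $k_\pi(G)>1$. Then $2\in\pi$, and the following hold:
\begin{itemize}
\item[\rm(a)] if $3\notin\pi$, then $k_\pi(G)$ is even;
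\item[\rm(b)] if $3\in\pi$, then $k_\pi(G)$ is divisible by $2$ or by $3$, unless $G$ has a composition factor $S$ with $k_\pi(S)>1$ such that either $|S|\le c$, or $S\simeq\PSL_2(p)$ for a prime $p\le c\cdot\min\pi'$.
\end{itemize}
\end{Theo}

Exceptions in (b) are unavoidable. In fact, when they are allowed, no restriction on $k_\pi(G)$ is left.

\begin{Theo}\label{All}
Suppose that $2,3\in\pi$ and $5,13\notin\pi$; for instance, $\pi=\{2,3\}$. Then for every integer $k\ge0$ there is a group $G$ with $k_\pi(G)=k$. Moreover, $G$ can be chosen so that its socle is a nonabelian minimal normal subgroup.
\end{Theo}

Example~\ref{Family} shows that the series $\PSL_2(p)$ cannot be omitted from Theorem~\ref{Div}(b) either, provided that $r$, $30r+1$ and $60r+1$ are simultaneously prime for infinitely many~$r$. One might expect Theorem~\ref{All} to hold for every finite set $\pi$ containing $2$ and $3$. This is false.

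\begin{Cor}\label{NoFive}
There is a number $N$ such that, if $5\notin\pi$ and $\pi$ contains all other primes up to $N$, then for every $G\in E_\pi$ the number $k_\pi(G)$ equals $1$ or is divisible by $2$ or by $3$.
\end{Cor}

We do not compute $c$ and $N$, and we do not determine the exact set of values of $k_\pi$ for the sets $\pi\ni2$ not covered by Theorem~\ref{All}.

The closest earlier results are the following; see \cite{Survey} for a survey. Gross \cite{GrossConj} proved that $k_\pi(G)\le1$ for all $G$ if $2\notin\pi$, so the assertion $2\in\pi$ in Theorem~\ref{Div} is his. Criteria for $k_\pi(G)\ge1$ and for $k_\pi(G)=1$ in terms of almost simple sections were obtained in \cite{GrossEx,Exist} and in \cite{Conj}, respectively. Revin and Vdovin showed in \cite{Frattini} that each normal subgroup $A$ of an $E_\pi$-group $G$ has a $\pi$-Hall subgroup $L$ with $G=AN_G(L)$, and in \cite{Pron} that $L$ can be taken pronormal in $G$. Theorem~\ref{Stable} treats all normal subgroups at once and counts the solutions; its proof uses \eqref{RV} and an induction like that of \cite{Pron}. All our results rely on \cite{RV}, and so on the classification of finite simple groups.

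The proofs of Theorems~\ref{Div} and~\ref{All} rest on one observation. If $A$ is a minimal normal subgroup of $G$, then the number of ways to lift a Hall subgroup of $G/A$ to $G$ is governed by its fixed vectors in a certain monomial module for $G/A$. We prove that usually either all $\pi$-Hall subgroups have nonzero fixed vectors in such a module or none has. Starting from $\PSL_2(25)$, however, we build modules in which a prescribed number of classes have nonzero fixed vectors.

\section{Notation and preliminary results}

We denote by $\HH(G)$ the set of conjugacy classes of $\pi$-Hall subgroups of $G$, and by $L^A$ the $A$-class of a subgroup $L$. If $A\unlhd G$, then $G/A$ acts on $\HH(A)$. For a group $X$ acting on a set or a module $V$, the set of fixed points is $C_V(X)$.

Modules are finite-dimensional right modules, over $\C$ unless another field is named. We call a module \emph{monomial} if, in some basis, the group acts by monomial matrices whose nonzero entries are sixth roots of unity. Equivalently, it is a direct sum of modules induced from linear characters $\lambda$ with $\lambda^6=1$. If the nonzero entries are $\pm1$, we call the module \emph{signed}. Both properties are preserved by restriction, inflation, induction, direct sums and tensor products. If $U,K\le G$ and $W$ is a $U$-module over any field, then Mackey's formula gives
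\begin{equation}\label{Mackey}
\dim C_{\Ind_U^GW}(K)=\sum_g\dim C_W(U\cap K^g),
\end{equation}
where $g$ runs over representatives of the double cosets $KgU$.

\begin{Lemma}\label{Basic}
Let $A\unlhd G$.
\begin{itemize}
\item[\rm(a)] If $H\in\Hall_\pi(G)$, then $H\cap A\in\Hall_\pi(A)$ and $HA/A\in\Hall_\pi(G/A)$. Consequently $\HH(X\times Y)=\HH(X)\times\HH(Y)$ for all groups $X,Y$.
\item[\rm(b)] If $G$ is $\pi$-separable, then $k_\pi(G)=1$.
\item[\rm(c)] Suppose that $G/A$ is a $\pi$-group and $L\in\Hall_\pi(A)$. There is $H\in\Hall_\pi(G)$ with $H\cap A=L$ if and only if $L^A$ is $G$-invariant. Any two such subgroups $H$ are conjugate.
\end{itemize}
\end{Lemma}

\begin{proof}
See \cite[Lemma~2.1]{RV}. For the last assertion apply (b) to $N_G(L)$.
\end{proof}

The next lemma is a convenient form of arguments used in \cite{GrossEx,Conj}.

\begin{Lemma}\label{Fibre}
Let $A\unlhd G$ and $K/A\in\Hall_\pi(G/A)$. The classes in $\HH(G)$ lying over the class of $K/A$ correspond bijectively to the orbits of $N_G(K)$ on $C_{\HH(A)}(K)$. The class of a subgroup $H$ with $HA=K$ corresponds to the orbit of $(H\cap A)^A$. In particular, if $k_\pi(A)=1$, then $k_\pi(G)=k_\pi(G/A)$.
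\end{Lemma}

\begin{proof}
The subgroups $H\in\Hall_\pi(G)$ with $HA=K$ are exactly the $\pi$-Hall subgroups of $K$. Each class in question contains one of them, and an element conjugating one of them to another normalizes $K$. By Lemma~\ref{Basic}, the map $H^K\mapsto(H\cap A)^A$ is an $N_G(K)$-equivariant bijection from $\HH(K)$ onto $C_{\HH(A)}(K)$.
\end{proof}

\begin{Lemma}[{\cite[Theorem~1]{Frattini}}]\label{Frat}
If $G\in E_\pi$ and $A\unlhd G$, then $G$ fixes a point of $\HH(A)$.
\end{Lemma}

We collect the other published results that we need.

\begin{Lemma}\label{Tools}
The following statements hold.
\begin{itemize}
\item[\rm(a)] {\rm\cite[Corollary~2.4]{HP}} If a prime $r$ does not divide the order of a permutation group, then the points can be coloured with at most $r$ colours so that only the identity preserves the colouring.
\item[\rm(b)] {\rm\cite{Kantor}} For $1\le a<b$, the incidence matrix of the $a$-dimensional and $b$-dimensional subspaces of $\F_q^{a+b}$ is nonsingular over $\mathbb Q$. Hence an invertible semilinear map fixes equally many subspaces of these two dimensions.
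\item[\rm(c)] {\rm\cite{Gluck}} There is an absolute constant $c_1$ such that $|\theta(s)|\le c_1q^{-1/2}\theta(1)$ whenever $S$ is a simple group of Lie type over $\F_q$, $\theta$ is a nonprincipal irreducible character of $S$, and $1\ne s\in S$.
\item[\rm(d)] {\rm\cite{LS}} If $S$ is a simple classical group over $\F_q$ of characteristic at least $5$, then its nonprincipal irreducible characters have degree at least $(q-1)/2$, and at least $(q^2-1)/2$ if $S\not\simeq\PSL_2(q)$.
\item[\rm(e)] {\rm\cite{Gur}} A nonabelian simple group with a subgroup of index $5^a>1$ is alternating or is $\PSL_n(q)$ with $(q^n-1)/(q-1)=5^a$.
\end{itemize}
\end{Lemma}

\section{Hall subgroups in minimal normal subgroups}

We first extract what we need from the classification of Hall subgroups in \cite{RV}. The \emph{type} of a flag of subspaces is the sequence of dimensions of its successive quotients.

\begin{Lemma}\label{List}
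Let $S$ be a simple group with $k=k_\pi(S)>1$. Then $S$ is not alternating, $2\in\pi$, $k\in\{2,3,4,9\}$, and $k=2$ if $3\notin\pi$. If $3\in\pi$, then the following hold.
\begin{itemize}
\item[\rm(a)] If $S$ is of Lie type in characteristic $p\in\pi$, then $S=\PSL_n(q)$ with $n\ge3$. Its $\pi$-Hall subgroups are the stabilizers of the flags whose types are rearrangements of one fixed sequence, which is $(1,2,2)$ or $(a,b)$ with $a\ne b$.
\item[\rm(b)] If $S$ is of Lie type in characteristic $p\notin\pi$, then $S$ is classical of dimension at most $17$, and $|S|_\pi$ is bounded by an absolute constant.
\item[\rm(c)] If $k=9$, then $\HH(S)$ can be identified with $\F_3^2$ so that every automorphism of $S$ acts as $\pm1$.
\end{itemize}
\end{Lemma}

\begin{proof}
All lemma numbers in this proof refer to \cite{RV}. The first assertions follow from \eqref{RV} and Lemma~2.3. Statement (a) is given by Cases 1--4 in the proof of Lemma~8.1.

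(b) By Lemmas~7.1--7.6, $S$ is classical. Let $\F_q$ be its base field and let $q\equiv\varepsilon\pmod4$, where $\varepsilon=\pm1$. By Lemma~3.1, the inequality $k_\pi(\PSL_2(q))>1$ forces $(q^2-1)_\pi\in\{24,48,120\}$. This settles the case $S=\PSL_2(q)$.

Let $S=\PSp_{2n}(q)$. By Lemma~4.4 and its proof, $k$ is a power of $k_\pi(\SL_2(q))$, the primes of $\pi$ dividing $|S|$ divide $q^2-1$, $\Sym_n\in E_\pi$, and the Hall subgroups lie in the image of $\SL_2(q)\wr\Sym_n$. So these primes are at most $5$, and $n\le8$ by Lemma~2.3. Thus $|S|_\pi\le120^8\cdot8!$.

Let $S=\PSL_n^\eta(q)$ be linear or unitary with $n\ge3$, and consider the cases of Lemma~4.3(A). In cases (d) and (e) we have $n\le11$ and the order is bounded. In case (c), if the Hall subgroup has projective image $\Sym_4$ in some factor $\GL_2^\eta(q)$, then $(q^2-1)_\pi=24$. As above, $[n/2]\le8$ and the order is bounded. There remain one class in case (b), and one class in case (c) in which all these images are dihedral. The former requires $\varepsilon=\eta$. The latter requires $\varepsilon\equiv q\equiv-\eta\pmod 3$ by Lemma~3.2. So these two classes do not occur together, and one of the bounded cases holds.

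For orthogonal groups of dimension at least $7$, cases (a)--(c) of Lemma~6.7(A) exclude each other and give one class each. In cases (d)--(h) the dimension is at most $12$ and the order is bounded.

(c) Here $S=\PSp_{2n}(q)$ by Lemma~8.1. The proofs of Lemmas~4.4 and~8.2 identify $\HH(S)$ with $\HH(\SL_2(q))^2$: one chooses a class of $\SL_2(q)$ for each of the two orbits of a $\pi$-Hall subgroup of $\Sym_n$. Modulo inner automorphisms, $\Aut(S)$ is generated by a diagonal and a field automorphism that centralize $\Sym_n$ and act in the same way on all factors $\SL_2(q)$. Label the three classes of $\SL_2(q)$ by $\F_3$, giving the label $0$ to the unique class with dihedral projective image. Then each automorphism acts as $\pm1$.
\end{proof}

\begin{Lemma}\label{Linear}
Let $S$ be a simple group with $k=k_\pi(S)>1$, and let $\ell\in\pi\cap\{2,3\}$ be the prime dividing $k$. Then $\Aut(S)$ induces a $\pi$-group on $\HH(S)$.

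Suppose that a group $U$ acts on $S$ and fixes a point of $\HH(S)$. Then $\HH(S)$ can be made into an $\F_\ell$-space on which $U$ acts linearly. Moreover, there is a monomial $U$-module $W$ such that $\dim C_W(X)=\dim C_{\HH(S)}(X)$ for all $X\le U$.
\end{Lemma}

\begin{proof}
If $k\le4$, then $\Sym_k$ is a $\pi$-group, and for $k=9$ we have Lemma~\ref{List}(c). This gives the first assertion.

For $k=2,3,4$ take a fixed point of $U$ as zero. Its stabilizer in $\Sym_k$ is $\GL_1(2)$, $\GL_1(3)$, $\GL_2(2)$, respectively. For $k=9$ use Lemma~\ref{List}(c) again. If $k=2$, let $W$ be the trivial module. If $k=3$ or $9$, then $U$ acts by scalars $\pm1$, and we let it act by the same scalars on $W=\C$ or $\C^2$. If $k=4$, let $U$ act through the irreducible two-dimensional module $W$ of $\GL_2(2)\simeq\Sym_3$, which is induced from a character of order $3$. In this case both dimensions are $2$, $1$ or $0$ according as the image of $X$ has order $1$, $2$ or a multiple of~$3$.
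\end{proof}

\begin{Lemma}\label{Almost}
If $G$ is almost simple with socle $S$, then $k_\pi(G)=k_\pi^G(S)=|C_{\HH(S)}(G)|$.
\end{Lemma}

\begin{proof}
The solvable group $G/S$ has one class of $\pi$-Hall subgroups $K/S$. Since $G$ induces a $\pi$-group on $\HH(S)$ and $|G:K|$ is a $\pi'$-number, $K$ induces the same group. So $C_{\HH(S)}(K)=C_{\HH(S)}(G)$, and Lemmas~\ref{Basic}(c) and~\ref{Fibre} apply.
\end{proof}

\begin{Lemma}\label{Layer}
Let $G\in E_\pi$, and let $A=S_1\times\dots\times S_n$ be a minimal normal subgroup of $G$, where the $S_i$ are simple and $k_\pi(S_1)>1$. Let $\ell$ be the prime dividing $k_\pi(S_1)$. For $K/A\in\Hall_\pi(G/A)$, let $t(K)$ be the number of classes in $\HH(G)$ lying over the class of $K/A$. Then there is a monomial $G/A$-module $M$ such that for every $K$ the following hold:
\begin{itemize}
\item[\rm(a)] if $C_M(K)=0$, then $t(K)=1$;
\item[\rm(b)] if $C_M(K)\ne0$, then $\ell$ divides $t(K)$;
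\item[\rm(c)] if $k_\pi(S_1)=2$, then $C_M(K)\ne0$.
\end{itemize}
\end{Lemma}

\begin{proof}
By Lemma~\ref{Frat}, $U=N_G(S_1)$ fixes a point of $\HH(S_1)$, so Lemma~\ref{Linear} applies. Transport the linear structure of $\HH(S_1)$ to $\HH(S_i)$ by an element conjugating $S_1$ to $S_i$. The result does not depend on the element, since $U$ acts linearly. Then $V=\HH(A)=\bigoplus_i\HH(S_i)$ is the $\F_\ell G$-module induced from $\HH(S_1)$. Put $M=\Ind_U^GW$. By \eqref{Mackey}, $\dim C_M(X)=\dim C_V(X)$ for all $X\le G$. In particular, $A$ acts trivially on $M$.

By Lemma~\ref{Fibre}, $t(K)$ is the number of orbits of $N=N_G(K)$ on $C_V(K)$. This gives (a). If $k_\pi(S_1)=2$, then $G$ fixes the vector all of whose components are nonzero, which gives (c).

(b) Let $v\in\HH(S_i)$ be a nonzero component of a vector in $C_V(K)$. Then $N_K(S_i)$ fixes $v$. Since $N/K$ is a $\pi'$-group, $N_K(S_i)$ has $\pi'$-index in $N_N(S_i)$. The latter group induces a $\pi$-group on $\HH(S_i)$, so it also fixes $v$. Hence the $N$-orbit of $v$ has at most one vector in each summand, and its sum is a nonzero element of $C_V(N)$. As $\ell\in\pi$, Maschke's theorem for $N/K$ gives an $N$-invariant decomposition $C_V(K)=C_V(N)\oplus V'$. Thus $t(K)$ is $|C_V(N)|$ times the number of orbits on $V'$.
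\end{proof}

\section{Fixed vectors of Hall subgroups}

In this section $2,3\in\pi$, the set $\pi'$ is nonempty, and $r=\min\pi'$. We call a simple group $S$ \emph{tame} if the following holds. Whenever a direct power $A$ of $S$ is normal in a group $X$ and $X/A$ is a $\pi$-group, we have
\begin{equation}\label{Same}
C_M(H)=0\iff C_M(K)=0
\end{equation}
for all $H,K\in\Hall_\pi(X)$ and all $X$-modules $M$. By Lemma~\ref{Fibre}, $S$ is tame if $k_\pi(S)\le1$.

\begin{Lemma}\label{Defining}
A simple group $S$ of Lie type in characteristic $p\in\pi$ is tame.
\end{Lemma}

\begin{proof}
We may assume that $S=\PSL_n(q)$ is as in Lemma~\ref{List}(a). We claim that an automorphism $\alpha$ of $S$ leaving two distinct classes in $\HH(S)$ invariant normalizes equally many members of each. An automorphism outside $\mathrm{P\Gamma L}_n(q)$ reverses the types of flags, and so leaves at most one of the classes invariant. Hence $\alpha$ is induced by a semilinear map. The number of flags of a given type fixed by $\alpha$ does not change when two adjacent entries of the type are interchanged. To see this, fix all members $V_j$, $j\ne i$, of an invariant flag, and apply Lemma~\ref{Tools}(b) to $V_{i+1}/V_{i-1}$. The claim follows.

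Now let $X$, $A=S_1\times\dots\times S_m$, $H$ and $K$ be as in the definition. Parabolic subgroups are self-normalizing and $X=HA$, so $H=N_X(H\cap A)$. Thus the action of $X$ on the cosets of $H$ is its action on
$$(H\cap A)^A=\mathcal K_1\times\dots\times\mathcal K_m,\qquad \mathcal K_i=(H\cap S_i)^{S_i}.$$
The number of fixed points of $x\in X$ is a product over the cycles of $x$ on $\{S_1,\dots,S_m\}$. A cycle of length $e$ through $S_i$ contributes the number of members of $\mathcal K_i$ normalized by $x^e$. The same holds for $K$, and $x^e$ leaves both $\mathcal K_i$ and $(K\cap S_i)^{S_i}$ invariant. By the claim, the permutation characters of $X$ on the cosets of $H$ and of $K$ coincide. Frobenius reciprocity gives \eqref{Same}.
\end{proof}

The last step of the next proof uses a colouring to produce a regular orbit. This device is standard in work on bases of linear groups; see \cite{HP}.

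\begin{Lemma}\label{Criterion}
Let $S$ be a nonabelian simple group and $h=|\Aut(S)|_\pi$. Suppose that $\theta(1)\ge d$ and $|\theta(s)|\le\beta\theta(1)$ for all nonprincipal irreducible characters $\theta$ of $S$ and all $1\ne s\in S$. If
\begin{equation}\label{Ineq}
4h^2(\beta+1/d)\le1\qquad\text{and}\qquad d\ge2rh,
\end{equation}
then $S$ is tame.
\end{Lemma}

\begin{proof}
\emph{Step 1.} Let $\rho:S\to\GL(V)$ be a nontrivial irreducible unitary representation with character $\theta$, and let $P$ be a $\pi$-subgroup of $\Aut(S)$ fixing $\theta$. For $x\in P$ choose a unitary operator $\tau_x$ with $\tau_x^{-1}\rho(s)\tau_x=\rho(s^x)$ for all $s\in S$, taking $\tau_1=1$. These operators form a projective representation of $P$. We show that $V$ contains $r$ lines whose $r|P|$ images under the operators $\tau_x$ form a direct sum.

By Schur's lemma, $|S|^{-1}\sum_s\rho(s)^{-1}\tau_x\rho(s)$ is the scalar $(\tr\tau_x)/\theta(1)$. Multiplying by $\tau_x^{-1}$ and taking traces, we get
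$$\frac{|\tr\tau_x|^2}{\theta(1)}=\frac1{|S|}\sum_{s\in S}\theta\big((s^x)^{-1}s\big)\le\theta(1)\Big(\frac1{|S:C_S(x)|}+\beta\Big).$$
A proper subgroup of $S$ has index greater than $d$. So \eqref{Ineq} gives $|\tr\tau_x|\le\theta(1)/(2h)$ for $x\ne1$. Let $\psi$ be the character of an irreducible projective representation of $P$ with the same factor set. Since $|P|\le h$, its multiplicity in $V$ is
$$\frac1{|P|}\sum_{x\in P}(\tr\tau_x)\overline{\psi(x)}\ge\frac{\theta(1)\psi(1)}{|P|}\Big(1-\frac{|P|}{2h}\Big)\ge\frac{\theta(1)\psi(1)}{2h}\ge r\psi(1).$$
Hence $V$ contains a free module of rank $r$ over the twisted group algebra of $P$. Its free generators span the required lines.

\emph{Step 2.} Suppose that $X$, $A=S_1\times\dots\times S_n$, $H$, $K$ and $M$ violate \eqref{Same}, with $|X|+\dim M$ minimal. Then $M$ is irreducible and faithful. Let $M_0$ be a homogeneous component of its restriction to $A$, and let $I\ge A$ be the stabilizer of $M_0$. Then $M=\Ind_I^XM_0$ and $X=HI$. So $H\cap I\in\Hall_\pi(I)$, and $\dim C_M(H)=\dim C_{M_0}(H\cap I)$ by \eqref{Mackey}. The same holds for $K$. By minimality, $M=M_0$.

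The group $C=C_X(A)$ meets $A$ trivially, so it is a normal $\pi$-subgroup and lies in $H\cap K$. If $C\ne1$, then $C_M(C)=0$, and both sides of \eqref{Same} are true. Hence $C=1$.

\emph{Step 3.} As an $A$-module, $M=V_1\otimes\dots\otimes V_n\otimes R$, where $V_i$ is a nontrivial irreducible $S_i$-module and $A$ acts trivially on $R$. If $x\in X$ and $S_i^x=S_j$, then there is a linear isomorphism $\tau:V_i\to V_j$ with $(vs)\tau=(v\tau)s^x$ for all $v\in V_i$ and $s\in S_i$. It is unique up to a scalar. Thus $X$ acts on the disjoint union of the sets of lines of $V_1,\dots,V_n$. By Schur's lemma, $x$ acts on $M$ as the tensor product of these $n$ isomorphisms and an invertible operator on $R$.

From each $H$-orbit on $\{S_1,\dots,S_n\}$ choose one $S_i$, and apply Step~1 to $V_i$ and the group $P$ induced on $S_i$ by $N_H(S_i)$. Give the $H$-orbits of the resulting $r$ lines the colours $1,\dots,r$. Now, for every $j$, all $r$ colours occur in $V_j$, the coloured lines in $V_j$ form a direct sum, and an element of $H$ fixing one of them centralizes $S_j$. The subspaces
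$$Z=L_1\otimes\dots\otimes L_n\otimes R,\qquad L_j\text{ a coloured line in }V_j,$$
therefore form a direct sum, and $H$ permutes them.

By Lemma~\ref{Tools}(a), there is a colouring $\gamma:\{1,\dots,n\}\to\{1,\dots,r\}$ preserved only by those elements of $H$ that normalize every $S_j$. Choose $L_j$ of colour $\gamma(j)$. An element of $H$ stabilizing the corresponding $Z$ preserves $\gamma$, hence fixes every $L_j$, hence lies in $C=1$. So $\sum_{x\in H}vx\ne0$ for $0\ne v\in Z$. Thus $C_M(H)\ne0$, and likewise $C_M(K)\ne0$, a contradiction.
\end{proof}

\begin{Lemma}\label{Wild}
There is an absolute constant $c$ such that, if a simple group $S$ is not tame, then $k_\pi(S)>1$ and either $|S|\le c$ or $S\simeq\PSL_2(p)$ for a prime $p\le cr$.
\end{Lemma}

\begin{proof}
We know that $k_\pi(S)>1$, and we may disregard the sporadic groups and the Tits group. By Lemmas~\ref{List} and~\ref{Defining}, $S$ is a classical group of dimension at most $17$ over $\F_q$, where $q=p^f$ and $p\ge r$, and $|S|_\pi$ is bounded. So $h=|\Aut(S)|_\pi\le c_2f$ for an absolute constant $c_2$. We may assume that $q$ exceeds any given absolute constant, since otherwise $|S|$ is bounded.

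Take $\beta$ and $d$ from Lemma~\ref{Tools}(c), (d). As $f\le\log_2q$, the first inequality in \eqref{Ineq} holds. So the second one fails, and $d<2c_2rf$. If $S\not\simeq\PSL_2(q)$, this gives $q^2-1<4c_2qf$. If $S\simeq\PSL_2(q)$ and $f\ge2$, it gives $q-1<4c_2f\sqrt q$. Both are false for large $q$. Hence $S\simeq\PSL_2(p)$ and $p-1<4c_2r$.
\end{proof}

\begin{Lemma}\label{Key}
Suppose that all composition factors of $G$ are tame. Then \eqref{Same} holds for all $H,K\in\Hall_\pi(G)$ and all monomial $G$-modules $M$.
\end{Lemma}

\begin{proof}
We use induction on $|G|$. Let $A$ be a minimal normal subgroup. By Lemma~\ref{Frat}, $G=AN$ with $N=N_G(L)$ for some $L\in\Hall_\pi(A)$. By Lemma~\ref{Basic}(c), $HA$ has a $\pi$-Hall subgroup meeting $A$ in $L$. By tameness we may replace $H$ with this subgroup, and similarly for $K$. So $H,K\le N$. The group $N\cap A$ is $\pi$-separable and $N/(N\cap A)\simeq G/A$, so all composition factors of $N$ are tame. If $N<G$, we are done by induction.

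Otherwise $L=A$ or $L=1$. It now suffices to find a monomial $G/A$-module $M'$ with $\dim C_{M'}(P)=\dim C_M(P)$ for all $P\in\Hall_\pi(G)$. For this we may assume that $M=\Ind_U^G\lambda$ with $\lambda^6=1$. Put $B=U\cap A$.

If $L=A$, then $A\le P$, and we take $M'=C_M(A)$. This module is zero if $\lambda$ is nontrivial on $B$. Otherwise it is induced from the linear character of $UA/A\simeq U/B$ defined by $\lambda$.

If $L=1$, then $|A|$ is coprime to $6$, and $A$ is abelian by the Odd Order Theorem. So $B\unlhd UA$ and $\lambda$ is trivial on $B$. Hence $B$ acts trivially on $W=\Ind_U^{UA}\lambda$. The restriction of $W$ to $U$ is a monomial module for $U/B\simeq UA/A$. Let $W'$ be its inflation to $UA$. The characters of $W$ and $W'$ agree on $U$. Every $\pi$-element $x\in UA$ is conjugate into $U$, by Hall's theorem for the solvable group $\langle x\rangle A=(U\cap\langle x\rangle A)A$. So the two characters agree on all $\pi$-elements. The same is then true of $M=\Ind_{UA}^GW$ and $M'=\Ind_{UA}^GW'$, and $M'$ is the required module.
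\end{proof}

\section{Hall subgroups in wreath products and extensions}

In this section $2,3\in\pi$. Given a group $X$ with representatives $H_0,H_1,\dots$ of its classes of $\pi$-Hall subgroups, we call $(\dim C_M(H_0),\dim C_M(H_1),\dots)$ the \emph{profile} of an $X$-module $M$.

\begin{Lemma}\label{Wedge}
Suppose that $\Sym_m$ is a $\pi$-group. Then the subgroups $H_i\wr\Sym_m$ represent, without repetition, the classes of $\pi$-Hall subgroups of $X\wr\Sym_m$. If $X$ has a signed module with profile $(a_i)$, then $X\wr\Sym_m$ has one with profile $\big(\binom{a_i}{m}\big)$.
\end{Lemma}

\begin{proof}
The fixed points of $\Sym_m$ on $\HH(X)^m$ are the constant tuples, so the first assertion follows from Lemma~\ref{Fibre}. Given $M$, multiply the natural action of $X\wr\Sym_m$ on $M^{\otimes m}$ by the sign character of $\Sym_m$. This is a signed module. The fixed vectors of $H_i\wr\Sym_m$ are the alternating tensors in $C_M(H_i)^{\otimes m}$.
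\end{proof}

\begin{Lemma}\label{Build}
Let $S=\PSL_2(q)$ with $q$ odd. Suppose that $k_\pi(S)=3$ and that $\PGL_2(q)$ interchanges two of the three classes. Let $M$ be a signed module of dimension $n$ for a group $E$. Then there is an extension $G$ of $S^n$ by $E$ with the following property. If $K\in\Hall_\pi(E)$, $a=\dim C_M(K)$, and either $a\le1$ or $N_E(K)=K$, then exactly $3^a$ classes in $\HH(G)$ lie over the class of $K$.
\end{Lemma}

\begin{proof}
The module gives a homomorphism $E\to\{\pm1\}\wr\Sym_n$. The group $\PGL_2(q)\wr\Sym_n$ maps onto $\{\pm1\}\wr\Sym_n$ with kernel $A=S^n$. Let $G\le(\PGL_2(q)\wr\Sym_n)\times E$ consist of the pairs with equal images. Then $G/A\simeq E$.

Label the classes of $S$ by $0,1,-1$, with $0$ for the invariant one. This identifies the $E$-set $\HH(A)$ with the subset $\{0,\pm1\}^n$ of $M$. The space $C_M(K)$ has a basis consisting of vectors from this subset with disjoint supports. Hence $|C_{\HH(A)}(K)|=3^a$. The group $N_E(K)/K$ has order coprime to $6$, so under either hypothesis it acts trivially on this set. Now apply Lemma~\ref{Fibre}.
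\end{proof}

\begin{Lemma}\label{L25}
Suppose that $5,13\notin\pi$. Let $S=\PSL_2(25)$ and $T=S\langle\varphi\rangle$, where $\varphi$ is the field automorphism of order $2$. Then $S$ satisfies the hypothesis of Lemma~{\rm\ref{Build}}, $k_\pi(T)=3$, and $T$ has signed modules with profiles $(2,1,1)$ and $(0,2,2)$.
\end{Lemma}

\begin{proof}
We have $|S|=2^3\cdot3\cdot5^2\cdot13$. By \cite[Lemma~3.1]{RV}, the $\pi$-Hall subgroups of $S$ form one class of dihedral groups of order $24$ and two classes of groups $\Sym_4$. The last two are interchanged by any $\delta\in\PGL_2(25)\setminus S$. As $\Out(S)$ is abelian, $\delta$ normalizes $T$.

The group $T$ acts on the projective line $\F_{25}\cup\{\infty\}$, with $\varphi:z\mapsto z^5$. Let $H_0$ consist of the $48$ maps $z\mapsto az^{\pm1}$ and $z\mapsto az^{\pm5}$, where $a$ is a nonzero square. All elements of $\F_5$ are squares in $\F_{25}$, so $H_0\le T$ and $\PGL_2(5)\le S$. Choose $\Sigma\simeq\Sym_4$ in $\PGL_2(5)\simeq\Sym_5$, and put $H_1=\Sigma\times\langle\varphi\rangle$ and $H_2=H_1^\delta$. The subgroups $H_i\cap S$ represent the three classes of $S$. By Lemma~\ref{Fibre}, $H_0,H_1,H_2$ represent the classes of $T$.

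The stabilizer $B$ of $\infty$ in $T$, taken modulo the translations, is
$$Q=Z\times R,\qquad Z=\langle z\mapsto2z\rangle\simeq C_4,\qquad R=\langle z\mapsto\zeta z,\ \varphi\rangle\simeq\Sym_3,$$
where $\zeta\in\F_{25}^*$ has order $3$. The image of $B\cap S$ is the cyclic group $Z\times R'$ of order $12$. Let $u$ be the involution of $Z$. We distinguish three kinds of subgroups of $Q$, with $t$ denoting an involution of $R$:
$$\text{I: those containing }Z;\qquad\text{II: }\langle u,t\rangle;\qquad\text{III: }R'\langle t\rangle\text{ or }R'\langle ut\rangle.$$
A point stabilizer in $H_i$, after conjugation into $B$, embeds in $Q$. We find its kind.

The orbits of $H_0$ are $\{0,\infty\}$, the $12$ nonzero squares, and the $12$ nonsquares. The stabilizer of $\infty$ is of kind I. The stabilizer of $x\in\F_{25}^*$ has order $4$ and contains the involutions $z\mapsto x^2/z$ and $z\mapsto x^{-4}z^5$, so it is of kind II. Thus the orbits of $H_0$ have kinds I, II, II.

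Every nonidentity element of $\Sigma$ is diagonalizable over $\F_{25}$ and so fixes exactly two points, and point stabilizers in $\Sigma$ are cyclic. The maximal cyclic subgroups of $\Sigma$ are three of order $4$, four of order $3$ and six of order $2$. They account for $6+8+12=26$ points. So $\Sigma$ has three orbits, of lengths $6$, $8$ and $12$. As the lengths differ, these are also the orbits of $H_1$. The stabilizers in $H_1$ have orders $8$, $6$, $4$ and meet $S$ in subgroups of orders $4$, $3$, $2$. The first two are therefore of kinds I and III. The third contains a transposition of $\Sigma$, which is not a square in $H_1$. So it is noncyclic and of kind II. Thus the orbits of $H_1$ have kinds I, III, II. The same holds for $H_2$, since $\delta$ permutes the points and normalizes $S$ and $T$.

Let $W_0=\C^3$, where a generator of $Z$ acts as $-1$, and each element of $R\simeq\Sym_3$ acts as its permutation matrix multiplied by its sign. Let $W_1$ be the $4$-dimensional $Q$-module induced from the character of order $2$ of the normal subgroup $\langle u\rangle\times R'$. On $W_1$ the element $u$ acts as $-1$, the group $R'$ acts trivially, and $t$ and $ut$ have trace $0$. Both modules are signed, and the fixed spaces have the following dimensions:
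$$\begin{array}{c|ccc}
 & \text{I} & \text{II} & \text{III}\\ \hline
W_0 & 0 & 1 & 0\\
W_1 & 0 & 0 & 2
\end{array}$$
By \eqref{Mackey}, the modules $\Ind_B^TW_0$ and $\Ind_B^TW_1$ have profiles $(2,1,1)$ and $(0,2,2)$.
\end{proof}

\begin{ex}\label{Family}
Suppose that $r\ge7$, $30r+1$ and $p=60r+1$ are primes, for instance $r=7$ and $p=421$. Let $\pi$ be the set of primes less than $r$, and let $S=\PSL_2(p)$. By \cite[Lemma~3.1]{RV}, $S$ satisfies the hypothesis of Lemma~\ref{Build}, and its $\pi$-Hall subgroups are dihedral of order $60$ or isomorphic to $\Alt_5$. On the projective line each of them has three nonregular orbits, which cover $62$ points, and $r-1$ regular orbits. The nontrivial stabilizers have orders $30,2,2$ in the first case and $5,3,2$ in the second. The character of order $2$ of a point stabilizer in $S$ is trivial exactly on the subgroups of odd order. So it induces a module with profile $(r-1,r+1,r+1)$.

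Apply Lemma~\ref{Wedge} with $m=r-1$ and then with $m=2$. We obtain a module for $(S\wr\Sym_{r-1})\wr\Sym_2$ with profile $(0,b,b)$, where $b>0$. The Hall subgroups in the last two classes are self-normalizing, because $\Alt_5$ is self-normalizing in $S$. Lemma~\ref{Build} gives a group $G$ with $k_\pi(G)=1+2\cdot3^b$. This number is coprime to $6$, and $\PSL_2(p)$ is the only composition factor of $G$ that is not a $\pi$-group.
\end{ex}

\section{Proof of Theorem~\ref{Stable}}

Let $H\in\Hall_\pi(G)$. Say that $H$ is \emph{stable on} a chief factor $X/Y$ if the $X/Y$-class of $(H\cap X)Y/Y$ is $G$-invariant.

\begin{Lemma}\label{Local}
The subgroup $H$ is stable if and only if it is stable on all factors of a given chief series of $G$.
\end{Lemma}

\begin{proof}
Necessity is clear. For sufficiency, note first that $H$ is stable on every abelian chief factor. Let $X/Y$ be nonabelian and $C=C_G(X/Y)$. The natural $G$-isomorphism from $X/Y$ onto the socle $XC/C$ of $G/C$ maps $(H\cap X)Y/Y$ into $HC/C\cap XC/C$. It maps it onto this subgroup, since both are $\pi$-Hall subgroups. So stability on $X/Y$ depends only on $C$. By the Jordan--H\"older theorem, $H$ is stable on all chief factors of $G$.

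Now let $1\ne X\unlhd G$. We show by induction on $|X|$ that the $X$-class of $P=H\cap X$ is $G$-invariant. Choose a chief factor $X/Y$, put $L=H\cap Y$, and let $g\in G$. There is $x\in X$ with $(PY)^{gx}=PY$. By induction there is $y\in Y$ with $L^{gxy}=L$. Then $P$ and $P^{gxy}$ are $\pi$-Hall subgroups of $PY$ meeting $Y$ in $L$. By Lemma~\ref{Basic}(c) they are conjugate in $PY\le X$.
\end{proof}

Let $A$ be the smallest nontrivial term of the chief series. By Lemma~\ref{Local}, $H$ is stable if and only if $HA/A$ is stable in $G/A$ and $(H\cap A)^A$ is $G$-invariant. In Lemma~\ref{Fibre}, every $G$-invariant class of $A$ is an orbit of length one, whatever $K$ is. Therefore
$$s_\pi(G)=s_\pi(G/A)\cdot|C_{\HH(A)}(G)|.$$
The last factor is positive by Lemma~\ref{Frat}, and it equals $1$ if $A$ is abelian. Otherwise let $S_i$ be the chosen simple factor of $A$. Since $G$ permutes the simple factors transitively, $G$-invariant classes of $A$ correspond bijectively to $N_G(S_i)$-invariant classes of $S_i$. By Lemma~\ref{Almost} their number is $k_\pi^{G_i}(S_i)$. The product formula follows by induction. The remaining assertions follow from \eqref{RV} and Lemma~\ref{Almost}. \qed

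\section{Proof of Theorem~\ref{Div}}

We have $2\in\pi$ by \cite{GrossConj}. In view of Lemma~\ref{Wild}, the theorem follows from the next lemma.

\begin{Lemma}\label{DivTame}
Let $2\in\pi$ and $k_\pi(G)>1$. Suppose that either $3\notin\pi$, or $3\in\pi$ and all composition factors of $G$ are tame. Then $k_\pi(G)$ is divisible by a prime in $\pi\cap\{2,3\}$.
\end{Lemma}

\begin{proof}
We use induction on $|G|$. Let $A$ be a minimal normal subgroup of $G$. We may assume that $k_\pi(G)\ne k_\pi(G/A)$. Then $k_\pi(A)>1$ by Lemma~\ref{Fibre}. In the notation of Lemma~\ref{Layer} we have $k_\pi(G)=\sum t(K)$, where $K/A$ runs over representatives of the classes in $\HH(G/A)$. Not all summands equal $1$, so $C_M(K)\ne0$ for some $K$.

It follows that $C_M(K)\ne0$ for every $K$. If $3\notin\pi$, this holds by Lemmas~\ref{List} and~\ref{Layer}(c). If $3\in\pi$, it holds by Lemma~\ref{Key} applied to $G/A$. By Lemma~\ref{Layer}(b), the prime $\ell\in\pi\cap\{2,3\}$ divides every summand.
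\end{proof}

\section{Proof of Theorem~\ref{All}}

Let $S$ and $T$ be as in Lemma~\ref{L25}, and put $Y=T\wr\Sym_2$. By Lemma~\ref{Wedge}, $k_\pi(Y)=3$, and $Y$ has signed modules $N_0$ and $N_1$ with profiles $(1,0,0)$ and $(0,1,1)$.

Let $m\ge1$ and $E=Y^m$. The classes in $\HH(E)$ are indexed by the words in $\{0,1,2\}^m$. For $I\subseteq\{1,\dots,m\}$, let $N_I$ be the outer tensor product with $N_1$ in the positions from $I$ and $N_0$ elsewhere. The profile of $N_I$ has the entry $1$ at the $2^{|I|}$ words whose set of nonzero positions is $I$, and $0$ at all other words.

Arrange the $2^m$ numbers $2^{|I|}$ in nondecreasing order. Each exceeds the sum of the preceding ones by at most $1$, and their total is $3^m$. Hence every integer $j$ with $0\le j\le3^m$ equals $\sum_{I\in\mathcal F}2^{|I|}$ for some set $\mathcal F$ of subsets. The profile of $M=\bigoplus_{I\in\mathcal F}N_I$ consists of $j$ ones and $3^m-j$ zeros. Lemma~\ref{Build} gives a group $G$ with
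$$k_\pi(G)=(3^m-j)+3j=3^m+2j.$$
Thus all odd numbers from $3^m$ to $3^{m+1}$ occur. For example, the value $5$ is attained by an extension of $\PSL_2(25)^{6084}$ by $Y$, since $\dim N_0=78^2=6084$. The trivial group gives the value $1$, so all odd positive integers occur.

The group $\PSL_3(3)$ has order $2^4\cdot3^3\cdot13$. Its subgroups of index $13$ are the stabilizers of points and of lines, so $k_\pi(\PSL_3(3))=2$. Taking direct products with its powers, we obtain all positive integers. Also $k_\pi(\Alt_6)=0$, since $\Alt_6$ has no subgroup of index~$5$.

Finally, $k_\pi(\Alt_5)=1$. By Lemma~\ref{Fibre}, replacing $G$ with the regular wreath product $\Alt_5\wr G$ does not change $k_\pi$. The base group of this wreath product is its unique minimal normal subgroup. \qed

\section{Proof of Corollary~\ref{NoFive}}

Take $c\ge3$ as in Lemma~\ref{Wild} and put $N=(5c)^3$. Then $2,3\in\pi$ and $\min\pi'=5$. Suppose that a simple group $S$ is not tame. By Lemma~\ref{Wild}, $k_\pi(S)>1$ and $|S|\le N$. So all prime divisors of $|S|$ other than $5$ lie in $\pi$, and a $\pi$-Hall subgroup of $S$ has index $5^a>1$. By Lemmas~\ref{Tools}(e) and~\ref{List}, $S\simeq\PSL_n(q)$ with $(q^n-1)/(q-1)=5^a$. Then $5$ does not divide $q$, so the characteristic lies in $\pi$, contrary to Lemma~\ref{Defining}. Hence every simple group is tame, and Lemma~\ref{DivTame} applies. \qed

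\end{document}
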